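\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\widetilde}
\newcommand{\fg}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A Short Proof of Partial Regularity]{A Short Proof of Partial Regularity for Stable Stationary Harmonic Maps into Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any compact Lie group with a bi-invariant metric. We give a short proof of Krantz's theorem that stable stationary harmonic maps into $G$ are smooth outside a set of Hausdorff codimension at least four. The Maurer--Cartan form of a harmonic two-sphere in $G$ can be written as $*df$, and we use $f$ itself as a variation. One integration by parts and the Poincar\'e inequality then show that, unless the sphere is constant, both it and its cone are unstable.
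\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partial regularity theory of harmonic maps goes back to the 1982 paper of Schoen and Uhlenbeck \cite{SU82}. There they proved that an energy minimizer is smooth outside a set of codimension three, and that this bound improves when the target receives no nonconstant minimizing cone from $\BR^{3}$. Two years later they ruled out such cones for several targets, among them the group $S^{3}$ \cite{SU84}. Results for other homogeneous targets were obtained by Xin \cite{Xin89} and Okayasu \cite{Oka94}.

For maps that are only stable and stationary, the same strategy needs a compactness theorem. Hong and Wang \cite{HW99} supplied one for certain targets, and the case of spheres was developed by Lin and Wang \cite{LW06} and by Li \cite{Li26}. Building on Lin's blow-up analysis \cite{Lin99}, Hsu \cite{Hsu05} proved compactness for every target without nonconstant stable harmonic two-spheres. Codimension four regularity is thereby reduced to a question about the target: one has to destabilize each nonconstant harmonic two-sphere, and also the cone over it.

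Krantz \cite{Kra26a} carried this out for the compact simple Lie groups other than $E_{8}$, $F_{4}$, $G_{2}$, and $\Sp(n)$ with $n \geq 8$. In a second paper \cite{Kra26b} he removed the restrictions on the group. Our purpose is to give an elementary proof of his result.

\begin{theorem}\label{mainthm}
Suppose that $G$ is a compact Lie group with a bi-invariant metric and that $M$ is a compact Riemannian manifold of dimension $m$. If $u : M \to G$ is a stable stationary harmonic map, then $\dim_{\mathcal H}\Sing(u) \leq m - 4$. When $m \leq 3$, this means that $u$ is smooth.
\end{theorem}

\begin{remark}
No group is excluded, so this contains the main theorem of \cite{Kra26a}. Examples showing that codimension four is optimal are given in \cite[Section 10]{Kra26a}.
\end{remark}

Both earlier proofs find their variation through the holomorphic theory of harmonic spheres in Lie groups, which grew out of work of Uhlenbeck \cite{Uhl89}. In \cite{Kra26a} the variation is a flag factor from the factorization theorem of Burstall and Rawnsley \cite{BR90}, and its norm is estimated one root system at a time. In \cite{Kra26b} it is built from the highest root line bundle in Grothendieck's splitting of a holomorphic principal bundle, and the second variation is bounded by a Chern class. Both papers treat simple groups first, and both quote the instability of the spheres themselves as a known result.

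Our argument uses no holomorphic bundles and no structure theory of Lie algebras. Let $\phi : S^{2} \to G$ be harmonic, and let $\theta$ be the Maurer--Cartan form. The harmonic map equation says that $\phi^{*}\theta$ is coclosed, so $\phi^{*}\theta = *df$ for a function $f : S^{2} \to \fg$ of mean zero. A $\fg$-valued function is also a vector field along $\phi$, and the second variation in this direction turns out to be
\begin{align*}
I^{\phi}(f) = -\int_{S^{2}}|df|^{2} \leq -2\int_{S^{2}}|f|^{2}.
\end{align*}
This destabilizes the sphere, and the constant $2$ is large enough to destabilize the cone as well. The passage from these two facts to regularity is the general theorem of Hsu, which we use exactly as \cite{Kra26a} and \cite{Kra26b} do.

\section{Acknowledgments}

Theorem \ref{mainthm} and the plan of deducing it from Hsu's theorem are due to Krantz. Testing a cone with a radial function times a field on the sphere is the method of \cite{SU84}. The potential $f$ is classical. It is the dual field of the principal chiral model \cite{ZM78}, \cite{Nap80}, and H\'elein \cite{Hel91} used such potentials to prove regularity on surfaces. What we add is the use of $f$ as a test field in the stability inequality, which we have not seen elsewhere.

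\section{Preliminaries and Notation}

Let $(M^{m},g)$ and $(N,h)$ be compact Riemannian manifolds, and let $E[u] = \frac{1}{2}\int_{M}|du|^{2}$ for $u \in W^{1,2}(M,N)$. We call $u$ weakly harmonic if it solves the Euler--Lagrange equation of $E$ weakly, and stationary if in addition $\operatorname{div}(\frac{1}{2}|du|^{2}g - u^{*}h) = 0$ weakly. The set $\Sing(u)$ consists of the interior points of $M$ that have no neighborhood on which $u$ is smooth.

Throughout, $\{e_{i}\}$ is a local orthonormal frame of the domain. We write $X_{i} = dX(e_{i})$ for a map $X$, and $\alpha_{i} = \alpha(e_{i})$ for a one-form $\alpha$. The sphere $S^{2}$ is the oriented unit sphere, and $\Delta = \operatorname{div}\nabla$.

\begin{definition}
A weakly harmonic map $u$ is stable if the index form
\begin{align}
I^{u}(X) = \int \Big(|\nabla^{u}X|^{2} - \sum_{i}h(R^{N}(X,u_{i})u_{i},X)\Big) \label{indexform}
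\end{align}
is nonnegative on compactly supported sections $X$ of $u^{*}TN$. Here $\nabla^{u}$ is the pulled back Levi-Civita connection.
\end{definition}

\begin{definition}
The cone over a smooth harmonic map $\phi : S^{2} \to N$ is the weakly harmonic map $\wt\phi(x) = \phi(x/|x|)$ on $\BR^{3}$. If $\wt\phi$ is stable, $\phi$ is called cone stable.
\end{definition}

The only result we need from regularity theory is the following, which holds for an arbitrary compact target. It is Hsu's compactness theorem combined with the usual dimension reduction, and we take the formulation from \cite[Theorem 3.2]{Kra26b}.

\begin{theorem}[\cite{Hsu05}]\label{hsu}
Assume that no nonconstant smooth harmonic map $S^{2} \to N$ is stable, and that none is cone stable. Then $\dim_{\mathcal H}\Sing(u) \leq m - 4$ for every stable stationary harmonic map $u : M \to N$, with $\Sing(u)$ empty if $m \leq 3$.
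\end{theorem}

\begin{remark}
We recall how the two hypotheses enter. The first makes blow-up sequences subconverge strongly in $W^{1,2}_{\mathrm{loc}}$, so that tangent maps are again stable and stationary. If the conclusion failed, dimension reduction \cite{SU82}, \cite{HW99} would produce a stable iterated tangent map $(x,y) \mapsto \wt\phi(x)$ on $\BR^{3} \times \BR^{m - 3}$, with $\phi$ smooth, harmonic and nonconstant. Testing it with $\chi(y/R)X(x)$ for a cutoff $\chi$, and letting $R \to \infty$, would show that $\phi$ is cone stable.
\end{remark}

\section{Harmonic Maps into Lie Groups via a Potential}

From now on the target is $G$. Bi-invariance of the metric gives
\begin{align}
\langle a,[b,c]\rangle = \langle [a,b],c\rangle \qquad \text{for } a,b,c \in \fg. \label{invariance}
\end{align}
It also gives the standard formulas $\nabla_{a}b = \frac{1}{2}[a,b]$ and $\langle R(a,b)b,a\rangle = \frac{1}{4}|[a,b]|^{2}$ for left-invariant vector fields.

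Let $v$ be a smooth map from a Riemannian manifold into $G$, and put $\alpha = v^{*}\theta = v^{-1}dv$. Left translation identifies vector fields along $v$ with $\fg$-valued functions. Under this identification $dv$ becomes $\alpha$, and $\nabla^{v}_{e_{i}}X = X_{i} + \frac{1}{2}[\alpha_{i},X]$. Since $[\alpha_{i},\alpha_{i}] = 0$, the tension field of $v$ is $\operatorname{div}\alpha$. Thus $v$ is harmonic exactly when $d^{*}\alpha = 0$. We also have the Maurer--Cartan equation
\begin{align}
d\alpha(e_{i},e_{j}) = -[\alpha_{i},\alpha_{j}]. \label{mc}
\end{align}
The integrand of \eqref{indexform} is now $\sum_{i}\big(|X_{i} + \frac{1}{2}[\alpha_{i},X]|^{2} - \frac{1}{4}|[\alpha_{i},X]|^{2}\big)$. The terms quadratic in $\alpha$ cancel, and \eqref{invariance} puts what is left in the form
\begin{align}
I^{v}(X) = \int \Big(|dX|^{2} + \sum_{i}\langle [X_{i},\alpha_{i}],X\rangle\Big). \label{groupindex}
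\end{align}

We can now construct the variation.

\begin{lemma}\label{potential}
Let $\phi : S^{2} \to G$ be a smooth harmonic map, and let $\alpha = \phi^{*}\theta$. There is a smooth function $f : S^{2} \to \fg$ with $\int_{S^{2}}f = 0$ such that, in every positively oriented orthonormal frame,
\begin{align}
\alpha_{1} = -f_{2}, \qquad \alpha_{2} = f_{1}, \qquad \Delta f = -[f_{1},f_{2}]. \label{potentialeqs}
\end{align}
\end{lemma}

\begin{proof}
The $\fg$-valued one-form $*\alpha$ is closed because $\phi$ is harmonic. As $S^{2}$ is simply connected, we can solve $df = -{*\alpha}$, and we subtract a constant to make the mean of $f$ zero. Then $\alpha = *df$, which gives the first two identities. By \eqref{mc},
\begin{align*}
\Delta f = (d{*df})(e_{1},e_{2}) = -[\alpha_{1},\alpha_{2}] = [f_{2},f_{1}],
\end{align*}
which is the third.
\end{proof}

We call $f$ the potential of $\phi$. Since $|df| = |\alpha| = |d\phi|$, it vanishes identically only when $\phi$ is constant.

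\section{Computing the Second Variation}

We first evaluate the index form on the sphere.

\begin{proposition}\label{sphereprop}
The potential $f$ of a smooth harmonic map $\phi : S^{2} \to G$ satisfies
\begin{align}
I^{\phi}(f) = -\int_{S^{2}}|df|^{2} \leq -2\int_{S^{2}}|f|^{2}. \label{key}
\end{align}
In particular, if $\phi$ is nonconstant, then it is not stable.
\end{proposition}

\begin{proof}
From \eqref{potentialeqs} we get
\begin{align*}
[f_{1},\alpha_{1}] + [f_{2},\alpha_{2}] = -2[f_{1},f_{2}] = 2\Delta f.
\end{align*}
Substituting this in \eqref{groupindex} and integrating by parts,
\begin{align*}
I^{\phi}(f) = \int_{S^{2}}\big(|df|^{2} + 2\langle \Delta f,f\rangle\big) = -\int_{S^{2}}|df|^{2}.
\end{align*}
The components of $f$ in an orthonormal basis of $\fg$ have mean zero, and the first nonzero eigenvalue of $-\Delta$ on $S^{2}$ is $2$. This gives the inequality.
\end{proof}

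To pass to the cone, we multiply the same field by a radial function.

\begin{proposition}\label{coneprop}
A nonconstant smooth harmonic map $\phi : S^{2} \to G$ is not cone stable.
\end{proposition}

\begin{proof}
Let $f$ be the potential of $\phi$. For $\psi \in C_{c}^{\infty}((0,\infty))$, set $X(r\omega) = \psi(r)f(\omega)$, where $r > 0$ and $\omega \in S^{2}$. This field is smooth and compactly supported in $\BR^{3} \setminus \{0\}$, where $\wt\phi$ is smooth. In the orthonormal frame $(\partial_{r}, e_{1}/r, e_{2}/r)$, the form $\wt\phi^{*}\theta$ has components $(0,\alpha_{1}/r,\alpha_{2}/r)$ and $dX$ has components $(\psi'f, \psi f_{1}/r, \psi f_{2}/r)$. The volume element is $r^{2}\,dr\,\vol_{S^{2}}$, so \eqref{groupindex} and \eqref{key} give
\begin{align}
I^{\wt\phi}(X) &= \int_{0}^{\infty}r^{2}(\psi')^{2}\,dr\int_{S^{2}}|f|^{2} + I^{\phi}(f)\int_{0}^{\infty}\psi^{2}\,dr \nonumber \\
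&\leq \int_{0}^{\infty}\big(r^{2}(\psi')^{2} - 2\psi^{2}\big)\,dr\int_{S^{2}}|f|^{2}. \label{coneestimate}
\end{align}
Because $f \not\equiv 0$, it remains to make the radial integral negative. Take $\psi(r) = r^{-1/2}\sin(\log r)$ on $[1,e^{\pi}]$ and $\psi = 0$ elsewhere. With $t = \log r$, the radial integral in \eqref{coneestimate} equals
\begin{align*}
\int_{0}^{\pi}\Big(\big(\cos t - \tfrac{1}{2}\sin t\big)^{2} - 2\sin^{2}t\Big)\,dt = \frac{5\pi}{8} - \pi < 0.
\end{align*}
This $\psi$ is Lipschitz with compact support in $(0,\infty)$, so its mollifications converge to it in $W^{1,2}$. A sufficiently fine mollification therefore gives $I^{\wt\phi}(X) < 0$.
\end{proof}

\begin{remark}
The following is not needed for the proof, but it explains the choice of variation. The equation $\Delta f = -[f_{1},f_{2}]$ is the Euler--Lagrange equation of
\begin{align*}
F(f) = \int_{S^{2}}\Big(\tfrac{1}{2}|df|^{2} - \tfrac{1}{3}\langle f,[f_{1},f_{2}]\rangle\Big),
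\end{align*}
and the Hessian of $F$ at the potential of $\phi$ is exactly $I^{\phi}$. Along the ray through the potential we have $F(tf) = (\frac{t^{2}}{2} - \frac{t^{3}}{3})\int_{S^{2}}|df|^{2}$, which has a local maximum at $t = 1$. For $\fg = \mathfrak{su}(2)$, this is the familiar mountain pass structure of the constant mean curvature equation; see \cite{BC84}.
\end{remark}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
A nonconstant smooth harmonic map $S^{2} \to G$ is not stable, by Proposition \ref{sphereprop}, and it is not cone stable, by Proposition \ref{coneprop}. Hence Theorem \ref{hsu} applies with $N = G$ and gives $\dim_{\mathcal H}\Sing(u) \leq m - 4$.
\end{proof}

\section{An Example of Equality}

We finish with an example that checks the signs above and shows that the constant $2$ in \eqref{key} is optimal. Let $G = S^{3}$ be the unit quaternions, so that $\fg = \BR^{3}$ is the space of imaginary quaternions. Let $\phi(x) = x$ be the inclusion of the equator $S^{2} = S^{3} \cap \BR^{3}$, oriented so that $e_{1}e_{2} = x$.

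Here $\alpha = -x\,dx$, so $\alpha_{1} = -e_{2}$ and $\alpha_{2} = e_{1}$. The potential is thus $f(x) = x$, and indeed $\Delta f = -2x = -[e_{1},e_{2}]$. The vector field along $\phi$ that corresponds to $f$ is $\phi f = x^{2} = -1$, a parallel unit normal to the equator. Computing directly from \eqref{indexform}, we find $I^{\phi}(f) = -8\pi = -2\int_{S^{2}}|f|^{2}$.

\end{document}
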